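\documentclass{amsart}
\usepackage{amssymb}

\def\bc{\mathbb{C}}
\def\bn{\mathbb{N}}
\def\bi{\mathbb{I}}
\def\bj{\mathbb{J}}
\def\bs{\mathbb{S}}
\def\bt{\mathbb{T}}
\def\bff{\mathbb{F}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\l{\mathcal{L}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\re}{Re}
\newcommand{\om}{\mathcal{O}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\al}{{\rm A}_{\ell}}
\newcommand{\ar}{{\rm A}_{r}}
\newcommand{\ml}{{\rm M}_{\ell}}
\newcommand{\matn}[1]{{\rm M}_{n}(#1)}
\newcommand{\aob}{{_A{\rm OM}_B}}
\newcommand{\mnon}{{_M{\rm NOM}_N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

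\title[Relative bicommutants]{Relative bicommutants in injective C$^*$-algebras
and operator bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna proved that a C$^*$-algebra $A$ which equals its relative bicommutant in the
multiplier algebra $\al(Z)$ of an injective cogenerator $Z$ is a W$^*$-algebra. We remove
the assumption that $Z$ is a cogenerator: $A$ equals its bicommutant in $\al(Z)$ for some
injective operator space $Z$, or in some injective factor, if and only if there is a
contractive projection from $A^{**}$ onto $A$. For cogenerators we show that injectivity
can be weakened, but not omitted. We also answer Magajna's question on monotone complete
C$^*$-algebras in the negative and prove his conjecture on countably initial cogenerators.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a C$^*$-algebra $C$, let $S^c$ be its commutant in $C$. We call a
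C$^*$-subalgebra $A$ a {\em bicommutant in $C$} if $A=A^{cc}$. The bicommutants in $\B(\h)$
are the von Neumann algebras. In this paper we determine which C$^*$-algebras occur when
$\B(\h)$ is replaced by an arbitrary injective C$^*$-algebra.

The problem comes from duality for operator bimodules. An operator $A,B$-bimodule structure
on an operator space $Z$ is given by $*$-homomorphisms of $A$ and $B$ into the algebras
$\al(Z)$ and $\ar(Z)$ of adjointable multipliers. Such a $Z$ is a {\em cogenerator} in a
category of bimodules if, for every element $y$ of every bimodule in the category, $\norm{y}$
is the supremum of $\norm{\phi(y)}$ over the completely contractive morphisms $\phi$ into $Z$.
It is {\em strict} if the supremum is always attained. Magajna \cite{M} proposed injective
cogenerators as the range of a duality, in which second duals are bimodules over $A^{cc}$ and
$B^{cc}$. His main theorem \cite[Theorem 6.6]{M} says that if $Z$ is an injective cogenerator
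in an ample category and $A$ is a bicommutant in $\al(Z)$, then $A$ is a W$^*$-algebra. This
conclusion fails for general injective $Z$, because an injective C$^*$-algebra is a
bicommutant in itself. After \cite[Example 6.2]{M} he raised the question whether every
monotone complete C$^*$-algebra is a bicommutant in an injective one. Our main result
(Theorem \ref{main}) is the following.

\smallskip
{\em A C$^*$-algebra $A$ is a bicommutant in $\al(Z)$ for some injective operator space $Z$
if and only if there is a contractive projection from $A^{**}$ onto $A$. In this case $A$ is
a bicommutant in an injective factor.}

\smallskip
In particular, the property depends only on the Banach space underlying $A$.

Section 3 contains the necessity of the condition. There we assume only that $Z$ is
completely contractively complemented in $Z^{**}$, and we show that the elements of $Z$ with
weakly compact orbits determine a W$^*$-summand of $A$. For a cogenerator this summand is all
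of $A$, which extends Magajna's theorem. Moreover, the Hilbert modules occurring in the
category have to be normal, so that for the category of all operator bimodules $A$ must be
finite dimensional. If nothing is assumed about the cogenerator, every unital C$^*$-algebra
occurs.

Sufficiency is proved in Section 4. We realize $A^{**}$ as the commutant of a family of
unitaries in a sufficiently generic position. Kirchberg's theorem on
$A^{**}\otimes_{\max}C^*(\bff)$ then allows us to extend the given projection to a completely
positive idempotent, defined on all operators, which fixes these unitaries. Its range is the
required factor.

In Section 5 we show that the Takenouchi--Dyer factor, which is monotone complete, is not
contractively complemented in its bidual. So the answer to Magajna's question is negative.
Section 6 proves the conjecture stated at the end of \cite{M}: the normal operator
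$M,N$-bimodules have a countably initial cogenerator only if the centers of $M$ and $N$ are
$\sigma$-finite.

We know of no progress on these problems since \cite{M}. Magajna's later paper \cite{M2}
treats bicommutants and injective cogenerators in pure algebra. The relative bicommutant
theorem of Voiculescu and its extensions (see \cite{GN}) concern separable subalgebras of
corona algebras. Of the methods used below, applying a conditional expectation to $A^{**}$ in
order to land in $A^{cc}$ comes from the proof of \cite[Theorem 6.1]{M}. Testing complete
positivity on the span of unitary generators comes from Pisier \cite{Pi}, and producing
injective algebras from semigroups of completely positive maps goes back to Hamana \cite{H}.

\section{Preliminaries and notation}

All C$^*$-algebras are nonzero. A {\em factor} is a unital C$^*$-algebra with scalar center.
We write $[S]$ for the closed linear span of $S$, $X^{\bn}$ for the $\ell^\infty$-sum of
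countably many copies of $X$, and `ucp' for `unital completely positive'. A {\em Hilbert
$A$-module} is a Hilbert space with a nondegenerate representation of $A$; it is also a normal
module over $A^{**}$. Since $S^{ccc}=S^c$, a C$^*$-subalgebra is a bicommutant as soon as it
is of the form $S^c$.

The categories $\aob$ of all operator $A,B$-bimodules and $\mnon$ of normal operator bimodules
over von Neumann algebras $M,N$ are the basic examples of {\em ample categories}
\cite[Definition 5.2]{M}. The morphisms of an ample category $\om\subseteq\aob$ are completely
bounded bimodule maps. Apart from this we use only the following consequence of axioms (i) and
(vii) there: no nonzero element of $A$ annihilates all the Hilbert modules $\h$ such that
$\B(\k,\h)\in\om$ for some $\k\ne0$.

We shall call an operator space $Z$ {\em complemented} if there is a completely contractive
projection from $Z^{**}$ onto $Z$. Injective spaces and dual operator spaces are complemented.
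By Tomiyama's theorem a contractive projection of a C$^*$-algebra onto a C$^*$-subalgebra is a
conditional expectation, that is, a completely positive bimodule map. Hence a C$^*$-algebra $A$
is complemented as soon as there is a contractive projection $P:A^{**}\to A$. Then $P(1)$ is a
unit for $A$, so $P$ is ucp.

Two facts about a ucp map $E$ on $\B(\k)$ will be needed (see \cite{P}). If $U$ is unitary
and $E(U)=U$, then $E(Uy)=UE(y)$ and $E(yU)=E(y)U$ for all $y$. If $E$ is idempotent, its range
is an injective C$^*$-algebra for the Choi--Effros product $x\circ y=E(xy)$. Injective
C$^*$-algebras are monotone complete. In particular the annihilator of an ideal in such an
algebra is generated by a central projection, so injective factors are prime.

For multipliers we refer to \cite{BEZ} and \cite[Sections 4.5, 8.1 and 8.4]{BLM}. Right
multipliers have the symmetric properties.

\begin{theorem}\label{mult}
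Let $Z$ be an operator space and $\ml(Z)$ its algebra of left multipliers, with the multiplier
norm.

(i) $\ml(Z)$ is isometrically a unital subalgebra of a C$^*$-algebra, in such a way that
$\al(Z)=\ml(Z)\cap\ml(Z)^*$.

(ii) A linear map $\phi$ on $Z$ lies in the unit ball of $\ml(Z)$ if and only if
$$\left\Vert\begin{bmatrix}\phi_n(x)\\ y\end{bmatrix}\right\Vert\leq
\left\Vert\begin{bmatrix}x\\ y\end{bmatrix}\right\Vert\quad(x,y\in\matn{Z},\ n\in\bn).$$

(iii) If $Z$ is a ternary ring of operators, then $\al(Z)$ is the multiplier algebra of
$[ZZ^*]$. In particular $\al(C)=C$ for a unital C$^*$-algebra $C$.
\end{theorem}

The next result says that the normal and the maximal tensor norms agree on
$M\otimes C^*(\bff)$. It is due to Kirchberg \cite{K}; see also \cite[Theorem 17]{Pi}.

\begin{theorem}\label{kir}
If $M$ is a von Neumann algebra and $\bff$ is a free group, then the representations of
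$M\otimes_{\max}C^*(\bff)$ that are normal on $M$ form a faithful family.
\end{theorem}

\begin{remark}\label{corner}
Suppose that $D=A\oplus B$ is a bicommutant in a unital C$^*$-algebra $C$, and let $p$ be the
unit of $A$. Then $A$ is a bicommutant in $pCp$. Indeed, the commutant of $A$ in $pCp$ contains
$pD^c$. An element of $pCp$ that commutes with $pD^c$ commutes with $D^c$, so it lies in
$pDp=A$.
\end{remark}

\section{Bicommutants in multiplier C$^*$-algebras}

Let $A$ be a C$^*$-subalgebra of $\al(Z)$. For $z\in Z$ the orbit map $a\mapsto az$ has a
weak* continuous extension $A^{**}\to Z^{**}$, which we write as $T\mapsto Tz$. Put
$$Z_w=\{z\in Z:\ Tz\in Z\ \mbox{for all}\ T\in A^{**}\}.$$
These are the elements whose orbit map is weakly compact. For $z\in Z_w$ we have $a(Tz)=(aT)z$
for $a\in A$, hence $S(Tz)=(ST)z$ for all $S\in A^{**}$ by weak* continuity. Thus $Z_w$ is a
left $A^{**}$-module. Its annihilator in $A^{**}$ is a weak* closed ideal, so it equals
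$(1-r)A^{**}$ for a central projection $r$.

\begin{theorem}\label{nec}
Let $Z$ be a complemented operator space and $A$ a bicommutant in $\al(Z)$. Then:

(i) $A$ is complemented.

(ii) There is a central projection $p\in A$ such that $(1-p)A$ is the annihilator of $Z_w$ in
$A$ and $a\mapsto ra$ is an isomorphism of $pA$ onto $rA^{**}$. In particular, $A$ is a
W$^*$-algebra if it acts faithfully on $Z_w$.
\end{theorem}

The proof rests on the following lemma. For dual spaces $Z$ more is known, namely that
$\al(Z)$ is a W$^*$-algebra \cite{BEZ}.

\begin{lemma}\label{exp}
Let $\Pi:Z^{**}\to Z$ be a completely contractive projection and $C=\al(Z)$. Then
$E(T)z=\Pi(Tz)$ defines a conditional expectation $E:C^{**}\to C$.
\end{lemma}

\begin{proof}
Let $\norm{T}\leq1$ and choose contractions $c_i\in C$ converging weak* to $T$. For
$x,y\in\matn{Z}$, the columns with entries $c_ix$ and $y$ converge weak* in
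${\rm M}_{2n,n}(Z^{**})={\rm M}_{2n,n}(Z)^{**}$. Their norms do not exceed that of the column
with entries $x$ and $y$. Applying $\Pi$ to the limit gives
$$\left\Vert\begin{bmatrix}E(T)_n(x)\\ y\end{bmatrix}\right\Vert\leq
\left\Vert\begin{bmatrix}Tx\\ y\end{bmatrix}\right\Vert\leq
\left\Vert\begin{bmatrix}x\\ y\end{bmatrix}\right\Vert.$$
By Theorem \ref{mult}(ii), $E$ is a contraction into $\ml(Z)$, and it clearly fixes $C$. A
unital contraction between C$^*$-algebras preserves adjoints. So by Theorem \ref{mult}(i) the
range of $E$ is $C$, and Tomiyama's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Regard $A^{**}$ as the weak* closure of $A$ in $C^{**}$, where $C=\al(Z)$. Each $T\in A^{**}$
commutes with $A^c$. Since $E$ is a $C$-bimodule map, so does $E(T)$, and therefore
$E(T)\in A^{cc}=A$. Thus $P=E|A^{**}$ is a conditional expectation onto $A$, which proves (i).

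For $z\in Z_w$ we have $P(T)z=\Pi(Tz)=Tz$, that is,
\begin{equation}\label{rP}
rP(T)=rT\quad(T\in A^{**}).
\end{equation}
Hence $a\mapsto ra$ maps $A$ onto $rA^{**}$. Its kernel $J$ is the annihilator of $Z_w$ in $A$.
The element $p=P(r)$ is self-adjoint and central in $A$. By (\ref{rP}) we have $1-p\in J$, while
$ap=P(ar)=0$ for every $a\in J$. It follows that $p$ is a projection and $J=(1-p)A$.
\end{proof}

\begin{corollary}\label{cog}
Let $Z$ be a complemented cogenerator in an ample category $\om\subseteq\aob$, and suppose that
$A$ is a bicommutant in $\al(Z)$. Then $A$ is a W$^*$-algebra, and $\h$ is a normal $A$-module
whenever $0\ne\B(\k,\h)\in\om$. If $\om=\aob$, then $A$ is finite dimensional.
\end{corollary}

\begin{proof}
Let $0\ne\B(\k,\h)\in\om$ and fix a unit vector $\eta\in\k$. Each morphism
$\phi:\B(\k,\h)\to Z$ gives a bounded $A$-module map $\psi(\xi)=\phi(\xi\otimes\eta^*)$ from
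$\h$ to $Z$. These maps separate the points of $\h$, because $Z$ is a cogenerator. By weak
continuity $T\psi(\xi)=\psi(T\xi)$ for all $T\in A^{**}$. Hence $\psi(\h)\subseteq Z_w$ and
$\psi((1-r)\xi)=0$, and we conclude that $(1-r)\h=0$.

The modules $\h$ under consideration form a faithful family, so $a\mapsto ra$ is injective on
$A$. By Theorem \ref{nec} it is an isomorphism of $A$ onto the W$^*$-algebra $rA^{**}$. Since
$rA^{**}$ acts normally on $\h$, so does $A$. If $\om=\aob$, we may take for $\h$ the space of
the universal representation and obtain $r=1$. Then $A=A^{**}$, and a reflexive C$^*$-algebra
is finite dimensional.
\end{proof}

Some assumption on the cogenerator is necessary. The estimate in the next example is of the
kind used in Hadwin's asymptotic double commutant theorem \cite{Ha}.

\begin{example}\label{ex}
{\em For all unital $A$ and $B$ there is a strict cogenerator $Z$ in $\aob$ such that $A$ and
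$B$ are bicommutants in $\al(Z)$ and $\ar(Z)$.}

Let $D=A\oplus B$, and let $p$ and $q$ be the units of $A$ and $B$. Represent $D$ on a multiple
$\h_0$ of its universal Hilbert module so large that $p\h_0$ and $q\h_0$ have the same
dimension. Put $C_1=\B(\h_0)$ and $C_{n+1}=\B(\h_n)$, where $\h_n$ is the universal Hilbert
module of $C_n$. Let $C$ be the inductive limit of $C_1\subseteq C_2\subseteq\cdots$.

Suppose that $x\in C_n$ has distance $\delta>0$ from $D$. By the Hahn--Banach theorem there are
unit vectors $\xi,\eta\in\h_n$ with $\eta\perp D\xi$ and $\inner{x\xi}{\eta}=\delta$. The
projection $e\in C_{n+1}$ onto $[D\xi]$ lies in $D^c$, and
$\inner{(xe-ex)\xi}{\eta}=\delta$. If $y\in D^{cc}$, it follows that
$\delta\leq\norm{xe-ex}\leq2\norm{x-y}$. Approximating $y$ by elements $x$ of $\bigcup_nC_n$
shows that $D^{cc}=D$.

The bimodule $Z=pCq$ contains $\B(q\h_0,p\h_0)$, so it is a strict cogenerator
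\cite[Proposition 5.7]{M}. Since $p$ and $q$ are equivalent in $C$, we have
$\al(Z)=[ZZ^*]=pCp$ and $\ar(Z)=qCq$. Now apply Remark \ref{corner}.
\end{example}

\section{Construction of injective factors}

\begin{theorem}\label{main}
The following conditions on a C$^*$-algebra $A$ are equivalent.

(i) There is a contractive projection from $A^{**}$ onto $A$.

(ii) $A$ is a bicommutant in an injective factor.

(iii) $A$ is a bicommutant in an injective C$^*$-algebra.

(iv) $A$ is a bicommutant in $\al(Z)$ for an injective operator space $Z$.

(v) $A$ is a bicommutant in $\al(Z)$ for a complemented operator space $Z$.

If both $A$ and $B$ satisfy (i), then there is a single injective $Z$ such that $A$ is a
bicommutant in $\al(Z)$ and $B$ is a bicommutant in $\ar(Z)$.
\end{theorem}

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) are immediate, and
(v)$\Rightarrow$(i) is Theorem \ref{nec}. For the rest we need two lemmas. In both of them
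$M\subseteq\B(\h)$ is a von Neumann algebra of infinite multiplicity, that is,
$\h=\h_0\otimes\ell^2$ and $M=M_0\otimes1$. Then every countably generated normal Hilbert
$M$-module is unitarily equivalent to a submodule of $\h$.

\begin{lemma}\label{pos}
Let $x\in\matn{M}$ be self-adjoint and
$\lambda_1,\ldots,\lambda_k,\mu_1,\ldots,\mu_l\in\matn{\bc}$. Suppose that
\begin{equation}\label{hyp}
x+2\re\Big(\sum_j\lambda_j\otimes u_j+\sum_j\mu_j\otimes w_j\Big)\geq0
\end{equation}
for all unitaries $u_j\in M'$ and $w_j\in\B(\h)$. Then
\begin{equation}\label{con}
(\pi Q)_n(x)+2\re\Big(\sum_j\lambda_j\otimes u_j+\sum_j\mu_j\otimes w_j\Big)\geq0
\end{equation}
for every ucp map $Q:M\to M$, every unital representation $\pi:M\to\B(\l)$, and all unitaries
$u_j\in\pi(M)'$ and $w_j\in\B(\l)$.
\end{lemma}

\begin{proof}
By the Russo--Dye theorem, (\ref{hyp}) remains true when the $w_j$ are contractions. Given
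vectors $\zeta=(\zeta_1,\ldots,\zeta_n)$ in any Hilbert space, consider the minimum of
$$2\re\sum_j\inner{(\mu_j\otimes w_j)\zeta}{\zeta}$$
over all contractions $w_1,\ldots,w_l$ on that space. Only the compressions of the $w_j$ to the
span of the $\zeta_a$ matter. So the minimum depends only on the Gram matrix
$\gamma=[\inner{\zeta_a}{\zeta_b}]$, and we denote it by $h(\gamma)$. Taking for $\zeta_a$ the
rows of $\gamma^{1/2}$, we see that $h$ is continuous on the positive matrices.

Let $D=M\otimes_{\max}C^*(\bff_k)$, let $g_1,\ldots,g_k$ be the free generators, and put
$$y=x+2\re\sum_j\lambda_j\otimes g_j\in\matn{D}.$$
Every state $f$ on $\matn{D}$ has the form $f=\inner{\sigma_n(\cdot)\zeta}{\zeta}$ for a unital
representation $\sigma$ of $D$. The Gram matrix of $\zeta$ is
$\gamma_f=[f(e_{ba}\otimes1)]_{a,b}$, where the $e_{ab}$ are the matrix units. We claim that
\begin{equation}\label{state}
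f(y)+h(\gamma_f)\geq0\quad\mbox{for every state $f$ on $\matn{D}$}.
\end{equation}

Assume first that $\sigma$ can be chosen normal on $M$. We may suppose that the space of
$\sigma$ is generated by the vectors $\zeta_a$ as a $D$-module. It is then countably generated
as an $M$-module, so we may regard it as a submodule of $\h$. Extend each $\sigma(g_j)$ to a
unitary $u_j\in M'$ by the identity on the orthogonal complement. Evaluating (\ref{hyp}) at
$\zeta$ and minimizing over the contractions $w_j$ gives (\ref{state}).

The states just considered form a convex set, as is seen by taking direct sums. By Theorem
\ref{kir}, a self-adjoint element of $\matn{D}$ on which they are all nonnegative is positive.
By the Hahn--Banach theorem they are therefore weak* dense in the state space. The left side of
(\ref{state}) is weak* continuous in $f$, so the claim follows.

Now let $\zeta\in\l^n$ be a unit vector. Let $f$ be the state defined by $\zeta$ and by the
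representation of $D$ that extends $\pi$ and sends $g_j$ to $u_j$. The map $Q\otimes{\rm id}$
is ucp on $D$. Hence $f'=f\circ(Q\otimes{\rm id})_n$ is a state, and $\gamma_{f'}=\gamma_f$. The
quadratic form of the operator in (\ref{con}) at $\zeta$ is at least
$f'(y)+h(\gamma_{f'})$, which is nonnegative by (\ref{state}).
\end{proof}

Put $R_1=M'$ and $R_2=\B(\h)$. Let $\mathcal{U}_\nu$ be the set of unitaries in $R_\nu$ whose
spectrum does not contain $1$. By the spectral theorem $\mathcal{U}_\nu$ is norm dense in the
unitary group of $R_\nu$.

\begin{lemma}\label{fam}
There are a set $\bi$, a disjoint union $\bt=\bt_1\cup\bt_2$, and unitaries $U_t$ ($t\in\bt$)
on $\k=\h\otimes\ell^2(\bi)$ with the following properties.

(a) $\{U_t:\ t\in\bt_1\}'=M\otimes1$ and $\{U_t:\ t\in\bt_2\}'=\bc1$.

(b) Let $F\subseteq\bt$ be finite and let $v=(v_t)_{t\in F}$, where $v_t\in\mathcal{U}_\nu$
for $t\in F\cap\bt_\nu$. Then there is $i\in\bi$ such that, for all $t\in F$, the subspace
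$\h\otimes\delta_i$ reduces $U_t$ and $U_t$ acts on it as $v_t$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the cardinality of $\B(\h)$, and choose disjoint sets $\bt_1,\bt_2$ of
cardinality $\kappa$. Let $\bi$ be the set of all triples $(m,F,v)$, where $m\in\bn$ and $F,v$
are as in (b). Then $\bi$ also has cardinality $\kappa$. For $\nu=1,2$ there are therefore
$\kappa$ pairs $(J,p)$ consisting of a finite set $J\subseteq\bi$ and a projection
$p\in{\rm M}_J(R_\nu)$. List them as $(J_t,p_t)$, $t\in\bt_\nu$.

On $\h\otimes\ell^2(J_t)$ let $U_t=2p_t-1$. For $i=(m,F,v)\notin J_t$, let $U_t$ act on
$\h\otimes\delta_i$ as $v_t$ if $t\in F$, and as $-1$ otherwise. Given $F$ and $v$, the triple
$(m,F,v)$ lies outside the finite set $\bigcup_{t\in F}J_t$ for some $m$. This proves (b).

If $t\in\bt_\nu$, then $U_t$ commutes with $R_\nu'\otimes1$. The blocks of $U_t$ outside $J_t$
have no fixed vectors, so $p_t$ is the projection onto $\ker(U_t-1)$. An operator that commutes
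with all $U_t$, $t\in\bt_\nu$, thus commutes with all the corresponding $p_t$. Hence it commutes
with all finitely supported matrices over $R_\nu$, and so it lies in $R_\nu'\otimes1$. This
proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Represent $M=A^{**}$ faithfully and normally on $\h$ with infinite multiplicity.
Regard the projection as a ucp idempotent $Q:M\to M$ with range $A$. Take $\k$ and the $U_t$
from Lemma \ref{fam}, and identify $M$ with $M\otimes1\subseteq\B(\k)$. Let $\mathcal{S}$ be
the operator system spanned by $M$ and all the $U_t$ and $U_t^*$.

Every self-adjoint element of $\matn{\mathcal{S}}$ can be written as
$$X=x+2\re\sum_{t\in F}\lambda_t\otimes U_t,$$
where $x=x^*\in\matn{M}$, $\lambda_t\in\matn{\bc}$ and $F$ is finite. Suppose that $X\geq0$.
Restricting $X$ to the subspaces given by Lemma \ref{fam}(b), we get
$x+2\re\sum_t\lambda_t\otimes v_t\geq0$ on $\h^n$ for all choices of $v_t\in\mathcal{U}_\nu$
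($t\in F\cap\bt_\nu$). By density the same holds for all unitaries $v_t\in R_\nu$. This is the
hypothesis of Lemma \ref{pos}. Since $U_t$ commutes with $M$ for $t\in\bt_1$, that lemma gives
$$Q_n(x)+2\re\sum_{t\in F}\lambda_t\otimes U_t\geq0.$$
Applied to $\pm X$ when $X=0$, this shows that the rules $x\mapsto Q(x)$, $U_t\mapsto U_t$ and
$U_t^*\mapsto U_t^*$ define a linear map on $\mathcal{S}$. The same inequality shows that this
map is ucp.

By Arveson's extension theorem, the set $\Sigma$ of ucp maps on $\B(\k)$ that agree with $Q$ on
$M$ and fix every $U_t$ is not empty. It is compact in the point-weak* topology. It is closed
under composition because $Q^2=Q$, and $\psi\mapsto\psi\chi$ is continuous for each
$\chi\in\Sigma$. Every nonempty compact Hausdorff semigroup with this one-sided continuity
contains an idempotent \cite[Lemma 1]{E}. Let $E\in\Sigma$ be one.

Let $C$ be the range of $E$, with the product $x\circ y=E(xy)$. This is an injective
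C$^*$-algebra. It contains every $U_t$, and it contains $C\cap M=Q(M)=A$ as a C$^*$-subalgebra.
Since $E$ fixes the unitary $U_t$, we have
$$U_t\circ y=U_ty\quad\mbox{and}\quad y\circ U_t=yU_t\quad(y\in C).$$
So $y$ commutes with $U_t$ in $C$ if and only if it does so in $\B(\k)$. By Lemma \ref{fam}(a),
$$\{U_t:\ t\in\bt_1\}^c=C\cap M=A\quad\mbox{and}\quad\{U_t:\ t\in\bt_2\}^c=\bc1.$$
The first equality shows that $A$ is a bicommutant in $C$, and the second that $C$ is a factor.
This proves (ii).

Finally, let $A$ and $B$ both satisfy (i). Then so does $A\oplus B$, which is therefore a
bicommutant in an injective factor $C$. Let $p$ and $q$ be the units of $A$ and $B$. The corners
$Z=pCq$ and $pCp$ are injective. Since $C$ is prime, $J=[ZZ^*]$ is an essential ideal of $pCp$.
So $pCp$ is a unital subalgebra of the multiplier algebra $\al(Z)$ of $J$, and by injectivity
there is a conditional expectation $E_0:\al(Z)\to pCp$. For $m\in\al(Z)$ and $a\in J$ we have
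$E_0(m)a=E_0(ma)=ma$, whence $m=E_0(m)$. Thus $\al(Z)=pCp$, and in the same way $\ar(Z)=qCq$.
Remark \ref{corner} completes the proof.
\end{proof}

\section{On monotone complete C$^*$-algebras}

A complemented C$^*$-algebra $A$ is monotone complete: a conditional expectation $A^{**}\to A$
sends the supremum in $A^{**}$ of a bounded increasing net in $A$ to a supremum in $A$. By
Theorem \ref{main}, Magajna's question asks whether the converse holds.

Denote the elements of the group $V=\mathbb{Z}_2\times\mathbb{Z}_2$ by $0,1,2,3$, where $0$ is
the neutral element. Let $X=V^{\bn}$, and let the subgroup $G$ of finitely supported sequences
act on $X$ by translations. The action is free and has dense orbits. Let $\mathcal{D}$ be the
algebra of bounded Borel functions on $X$ modulo those that vanish off a meager set. The
monotone cross product $\mathcal{R}$ of $\mathcal{D}$ by $G$ is the Takenouchi--Dyer factor.
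We need only the following facts about it (see \cite{SWW} and \cite{SW}): $\mathcal{R}$ is a
monotone complete factor, it contains $\mathcal{D}$ as a maximal abelian subalgebra, and for
each $g\in G$ it contains a unitary $u_g$ with $u_gfu_g^*=f(\cdot+g)$ for all
$f\in\mathcal{D}$.

\begin{theorem}\label{dyer}
There is no contractive projection from $\mathcal{R}^{**}$ onto $\mathcal{R}$. Consequently the
monotone complete factor $\mathcal{R}$ is not a bicommutant in any injective C$^*$-algebra.
\end{theorem}

In particular $\mathcal{R}$ is not injective. That hyperfinite monotone complete factors need
not be injective is stated by Sait\^o and Wright \cite[Section 1]{SW}, as a consequence of work
of Hjorth and Kechris. The obstruction used below is akin to the absence of Baire measurable
assignments of means, proved by Kechris and Miller \cite{KM}.

\begin{proof}
Let $s_1,s_2,s_3$ be the generators of $\mathbb{Z}_2*\mathbb{Z}_2*\mathbb{Z}_2$ and let $s_0=e$
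be its identity. For a word $w=w_1\cdots w_m$ with letters in $V$, put
$s(w)=s_{w_1}\cdots s_{w_m}$, and let $X_w$ be the set of sequences beginning with $w$. For
$j=1,2,3$ let $f_{j,n}$ be the characteristic function of the clopen set of those $x\in X$ for
which the reduced form of $s(x_1\cdots x_n)$ begins with $s_j$. Then
$f_{1,n}+f_{2,n}+f_{3,n}\leq1$.

Suppose that $w$ has length $m$ and $s(w)=e$. Let $g\in G$ have $j$ in position $m+1$ and $0$
elsewhere, so that translation by $g$ maps $X_{w0}$ onto $X_{wj}$. For $x\in X_{w0}$ and $n>m$,
this translation changes $t=s(x_1\cdots x_n)$ into $s_jt$. Exactly one of $t$ and $s_jt$ begins
with $s_j$. Hence, with $\chi$ the characteristic function of $X_{w0}$,
\begin{equation}\label{par}
\chi\,(f_{j,n}+u_gf_{j,n}u_g^*)=\chi\quad(n>m).
\end{equation}

Assume that $P:\mathcal{R}^{**}\to\mathcal{R}$ is a contractive projection, hence a conditional
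expectation. Let $f_j\in\mathcal{R}^{**}$ be the weak* limit of $(f_{j,n})_n$ along a fixed free
ultrafilter, and put $d_j=P(f_j)$. Since $f_j$ commutes with $\mathcal{D}$, so does $d_j$, and
therefore $d_j\in\mathcal{D}$. We have $d_j\geq0$ and $d_1+d_2+d_3\leq1$. Moreover (\ref{par})
passes to $d_j$: whenever $s(w)=e$,
\begin{equation}\label{par2}
d_j(x)+d_j(x+g)=1\quad\mbox{for all $x\in X_{w0}$ outside a meager set}.
\end{equation}

The three Borel sets $\{d_j\leq1/3\}$ cover $X$ up to a meager set. One of them is thus
nonmeager, and hence comeager in some $X_w$. Appending to $w$ its reverse, we may assume that
$s(w)=e$. Both $X_{w0}$ and $X_{wj}$ lie in $X_w$, so for this $j$ the left side of (\ref{par2})
is at most $2/3$ on a comeager subset of $X_{w0}$. This contradiction proves the first
assertion. The second follows from Theorem \ref{nec}.
\end{proof}

\section{On initial cogenerators}

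Following \cite{M}, a cogenerator $Z$ in $\mnon$ is {\em countably initial} if it embeds into
$X^{\bn}$ for every cogenerator $X$. A strict cogenerator in $\aob$ is {\em initial} if it
embeds into every strict cogenerator. Embeddings are completely isometric bimodule maps.

\begin{theorem}\label{init}
(i) $\mnon$ has a countably initial cogenerator if and only if the centers of $M$ and $N$ are
$\sigma$-finite.

(ii) $\aob$ has an initial strict cogenerator if and only if the centers of $A^{**}$ and
$B^{**}$ are $\sigma$-finite.
\end{theorem}

The condition in (ii) means that all families of disjoint cyclic representations of $A$ and of
$B$ are countable. Sufficiency is \cite[Theorem 7.1 and Proposition 7.3]{M}, where necessity is
proved when the second algebra is $\bc$. Further special cases of (i) are indicated there, and
the general case is conjectured. As in \cite{M}, we compare the norms of columns in two
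cogenerators.

We treat both parts together. In case (i) put $A=M$ and $B=N$, and in case (ii) put $M=A^{**}$
and $N=B^{**}$. Hilbert modules will be normal over $M$ or $N$. Passing to adjoints interchanges
the two algebras, so necessity follows from the next lemma.

\begin{lemma}
If the center of $M$ is not $\sigma$-finite, then there are cogenerators $X_1$ and $X_2$,
strict in case (ii), such that no cogenerator embeds into both $X_1^{\bn}$ and $X_2^{\bn}$.
\end{lemma}

\begin{proof}
Let $\bs_M$ and $\bs_N$ be sets of representatives of the nonzero cyclic Hilbert modules over
$M$ and $N$. A bimodule in the category that contains $\B(\k,\h)$ for all $\h\in\bs_M$ and
$\k\in\bs_N$ is a cogenerator, and is strict in case (ii) \cite[Proposition 5.7]{M}. Let $X_1$
be the $c_0$-direct sum of all these $\B(\k,\h)$.

Fix $\k_0\in\bs_N$, and let $q$ be the central projection such that $(1-q)N$ is the annihilator
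of $\k_0$. Put
$$\h_1=\bigoplus_{\h\in\bs_M}\h,\qquad
\k_1=(\k_0\otimes\ell^2)\oplus\bigoplus_{\k\in\bs_N}(1-q)\k,\qquad X_2=\B(\k_1,\h_1).$$
Since $qN$ acts faithfully on $\k_0$, each cyclic normal $qN$-module embeds into
$\k_0\otimes\ell^2$. So every $\k\in\bs_N$ embeds into $\k_1$, and $X_2$ is a cogenerator of
the required kind. Note that $q\k_1=\k_0\otimes\ell^2$ is generated as a $B$-module by a
sequence of unit vectors $\eta_m$.

Suppose that $Z$ is a cogenerator with embeddings $\iota_\nu:Z\to X_\nu^{\bn}$ ($\nu=1,2$). Let
$(p_j)_{j\in\bj}$ be an uncountable orthogonal family of nonzero central projections in $M$. For
each $j$ choose a Hilbert module $\l_j=p_j\l_j\ne0$, a rank one operator
$x_j\in\B(\k_0,\l_j)$, and a morphism $\phi_j:\B(\k_0,\l_j)\to Z$ with $z_j=\phi_j(x_j)\ne0$.
Every coordinate $y$ of $\iota_\nu(z_j)$ satisfies
\begin{equation}\label{supp}
y=p_jyq.
\end{equation}
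To see this, approximate $p_j$ and $q$ strongly by bounded nets of self-adjoint elements
$a_\alpha\in A$ and $b_\alpha\in B$. Since $x_j$ has rank one, $a_\alpha x_jb_\alpha\to x_j$ in
norm. Hence $a_\alpha yb_\alpha$ converges to $y$ in norm, while it converges to $p_jyq$
strongly.

By (\ref{supp}), some coordinate of $\iota_2(z_j)$ is nonzero on $q\k_1$, hence on a vector
$b\eta_m$ with $b\in B$. Replace $x_j$ by a suitable scalar multiple of $x_jb$. We may then
assume that $\norm{z_j}=1$ and $\iota_2(z_j)_n\eta_m\ne0$ for some $n$ and $m$, and
(\ref{supp}) still holds. After passing to an uncountable subset of $\bj$, there are fixed $n$,
$m$ and $\delta>0$ such that $\norm{\iota_2(z_j)_n\eta_m}\geq\delta$ for all $j$. Evaluation at
$\eta_m$ now shows that
\begin{equation}\label{col}
\left\Vert\begin{bmatrix}z_{j_1}\\ \vdots\\ z_{j_k}\end{bmatrix}\right\Vert\geq\delta\sqrt{k}
\quad(j_1,\ldots,j_k\in\bj).
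\end{equation}

On the other hand, the set $\Omega_j\subseteq\bn\times\bs_N\times\bs_M$ of nonzero coordinates
of $\iota_1(z_j)$ is countable, because $X_1$ is a $c_0$-sum. If $(i,\k,\h)\in\Omega_j$, then
$p_j\h\ne0$ by (\ref{supp}). For a given cyclic $\h$ this happens for only countably many $j$.
Thus each $\Omega_j$ meets only countably many of the others, and we can choose
$j_1,j_2,\ldots$ inductively so that the sets $\Omega_{j_k}$ are pairwise disjoint. Computed in
$X_1^{\bn}$, the column in (\ref{col}) then has norm $1$ for every $k$. This is a contradiction
when $k>\delta^{-2}$.
\end{proof}

\end{document}
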